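\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}
\title{\textbf{Finite theta sums in the Chern-Simons matrix model
and a short proof of convergence to the Jacobi-theta point process}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The matrix model of $U(N)$ Chern-Simons theory on the three-sphere
defines a determinantal point process built on the Stieltjes-Wigert polynomials.
Takahashi and Katori proved that, for fixed $0<q<1$, this process viewed
at the scale $q^{-\tau N}$, $2/3<\tau<2$, converges along certain sequences of $N$
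to the determinantal point process with the Jacobi-theta kernel.
We give a short proof which uses no asymptotic expansion.
The rescaled kernel has the form of the Jacobi-theta kernel exactly at finite $N$,
with each term of the theta series multiplied by a number in $[0,1]$.
These numbers tend to $1$, and the limit follows by dominated convergence.
The proof covers all $0<\tau<2$, as Takahashi and Katori expected,
and needs no restriction on $N$.
\end{abstract}

\section{Introduction}

Chern-Simons theory on the three-sphere with gauge group $U(N)$ and level $k$
has a partition function which reduces to an $N$-fold integral.
Mari\~no \cite{Mar} showed that, up to an explicit factor,
it is the integral over $\R^N$ of
\begin{equation}
\prod_{j=1}^N e^{-\phi_j^2/2g_s}
\prod_{1\le i<j\le N}\left(2\sinh\frac{\phi_j-\phi_i}{2}\right)^2,
\label{CS}
\end{equation}
with $g_s=2\pi\sqrt{-1}/(k+N)$.
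As in \cite{dHT,TK}, we take $g_s$ to be a fixed positive number instead,
and we put $q=e^{-g_s}\in(0,1)$.
After normalization, (\ref{CS}) is then the probability density of $N$ particles on $\R$.
The substitution $x_j=e^{\phi_j+Ng_s}$ (see \cite{Tie}) turns it into
a density proportional to
\begin{equation}
\prod_{j=1}^N w(x_j)\prod_{1\le i<j\le N}(x_j-x_i)^2,
\qquad
w(x)=\frac{e^{-(\ln x)^2/2g_s}}{\sqrt{2\pi g_s}},
\label{SW}
\end{equation}
for $N$ particles $X_1,\dots,X_N$ on $\R_+=(0,\infty)$.

A point process on $\R_+$ is a random integer-valued Radon measure $\Xi$,
and convergence in law will refer to the vague topology.
Write $\mathrm{C}_0(\R_+)$ for the real continuous functions of compact support.
The process is \textit{determinantal with kernel} $K$ if, for every
$f\in\mathrm{C}_0(\R_+)$ and $g=e^f-1$, its moment generating function
equals the Fredholm series
\begin{equation}
\mathrm{E}\Big[e^{\int f\,d\Xi}\Big]
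=1+\sum_{\ell=1}^\infty\frac1{\ell!}\int_{\R_+^\ell}
\det_{1\le i,j\le \ell}\big[K(u_i,u_j)\big]\prod_{j=1}^\ell g(u_j)\,du_j .
\label{Fred}
\end{equation}
The determinants in (\ref{Fred}) are its correlation functions.
By the classical theory of orthogonal polynomial ensembles \cite[Chapter 5]{ForBook},
$\sum_j\delta_{X_j}$ is determinantal with the Christoffel-Darboux kernel
\begin{equation}
K_N(x,y)=\frac{\sqrt{1-q^N}}{q^{2N}}\,
\frac{p_N(x)p_{N-1}(y)-p_N(y)p_{N-1}(x)}{x-y}\sqrt{w(x)w(y)},
\label{CD}
\end{equation}
where $p_N$ are the Stieltjes-Wigert polynomials recalled in Section 2.1.
We denote its correlation functions by $\rho_N^{(\ell)}$.
Throughout, a quotient such as (\ref{CD}) is extended to the diagonal by continuity.

Let $\Theta(z|q)=\sum_{k\in\Z}q^{k^2}z^k$ for $z\ne0$.
The \textit{Jacobi-theta kernel} on $\R_+^2$ is
\begin{equation}
K^\Theta(u,v)=
\frac{\Theta(-q^{1/2}u|q)\Theta(-q^{-1/2}v|q)-\Theta(-q^{1/2}v|q)\Theta(-q^{-1/2}u|q)}{u-v}\,
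\frac{\sqrt{w(u)w(v)}}{(q;q)_\infty^3},
\label{KT}
\end{equation}
where $(q;q)_\infty=\prod_{i\ge1}(1-q^i)$.
The main result of Takahashi and Katori \cite[Proposition 3 and Theorem 4]{TK}
is the limit
\begin{equation}
q^{-2m}K_N(q^{-2m}u,q^{-2m}v)\to K^\Theta(u,v),
\qquad m=\lceil\tau N/2\rceil,\quad N\to\infty,
\label{limit}
\end{equation}
together with the resulting convergence of the point processes.
They write the exponent $2m$, which is the least even integer not below $\tau N$,
as $\lceil\tau N\rceil+\chi(\lceil\tau N\rceil)$, where $\chi(j)\in\{0,1\}$ is the parity of $j$.
They assume $2/3<\tau<2$ and let $N$ run through integers satisfying
$\lceil\tau(N-1)\rceil=\lceil\tau N\rceil+\lceil-\tau\rceil$.
The range $0<\tau\le2/3$ is left there as an expectation.

The difficulty in (\ref{limit}) is that $p_N$ and $p_{N-1}$ have proportional
leading terms at this scale, and these cancel in (\ref{CD}).
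In \cite{TK} the asymptotics of Ismail and Zhang \cite{IZ} are therefore carried
to the next order, which takes estimates of eighteen remainder terms.
At the center of the system, $\tau=1$, limit kernels expressed by theta functions
had been found earlier by Forrester \cite{For94} and by Johansson \cite[Theorem 2.5]{Joh}.
Johansson treats the ensemble as non-intersecting Brownian paths
and starts from a double contour integral.
We know \cite{For94} only through the review in \cite[Section 4.2]{For22},
and so do not compare with its calculation in detail.
The corresponding limit at the edge is studied in \cite{For94,Tak,For22,Li}.
The recent accounts \cite{For22,Li} also deal with the cancellation
by a two-term expansion of $p_N$.

In this paper we remove the cancellation algebraically before taking any limit.
The left-hand side of (\ref{limit}) then becomes (\ref{KT}) with $\Theta$
replaced by a finite sum, up to a constant tending to $1$ (Lemma \ref{L2}).
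The finite sum converges to $\Theta$ term by term.
This proves (\ref{limit}) under the sole condition that $m\to\infty$ and $N-m\to\infty$
(Proposition \ref{P3} and Theorem \ref{T4}).

Both ingredients are known.
Centering the sum for $p_N$ at its largest terms to produce a theta series
is the idea of Ismail and Zhang \cite{IZ}, which \cite{TK} also follows.
Identity (\ref{contig}) below is a form of a known contiguous relation for the
Stieltjes-Wigert polynomials; see, for example, \cite[Section 4.6]{CS}.
Our contribution is to combine them inside (\ref{CD}) at finite $N$.
Both are proved here, and no lemma of \cite{TK} or \cite{IZ} is used.

Section 2 introduces the finite theta sums and states the exact formulas.
Section 3 contains the limit theorems, and Section 4 reads off from them
the periodicity of the limit.
Section 5 proves Lemmas \ref{L1} and \ref{L2} and Proposition \ref{P3}.

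\section{Preliminaries}

\subsection{The Stieltjes-Wigert polynomials and finite theta sums}

Put $(q;q)_j=\prod_{i=1}^j(1-q^i)$ for $j\ge0$.
The orthonormal polynomials for the weight $w$ on $\R_+$ are \cite[Section 2.7]{Sze}
\begin{equation}
p_N(x)=(-1)^Nq^{N/2+1/4}\sqrt{(q;q)_N}
\sum_{j=0}^N\frac{q^{j^2}(-q^{1/2}x)^j}{(q;q)_j(q;q)_{N-j}} .
\label{pN}
\end{equation}
Formulas (\ref{CD}) and (\ref{pN}), which define $K_N$, are all that we need to know about them.
Since $\ln(q^{-2m}u)=2mg_s+\ln u$, the weight satisfies
\begin{equation}
\sqrt{w(q^{-2m}u)}=q^{m^2}u^{-m}\sqrt{w(u)} .
\label{wshift}
\end{equation}

For $j\in\Z$ let
\begin{equation}
b_j=\prod_{i=j+1}^\infty(1-q^i)=
\begin{cases}
(q;q)_\infty/(q;q)_j, & j\ge0,\\
0, & j<0.
\end{cases}
\end{equation}
It is immediate that
\begin{equation}
b_{j-1}=(1-q^j)\,b_j,\qquad 0\le b_j\le1,\qquad \lim_{j\to\infty}b_j=1 .
\label{b}
\end{equation}
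For integers $m,n\ge0$ we define the \textit{finite theta sum}
\begin{equation}
\Theta_{m,n}(z)=\sum_{k\in\Z}b_{m+k}\,b_{n-k}\,q^{k^2}z^k,\qquad z\neq0,
\label{Tmn}
\end{equation}
in which only the terms with $-m\le k\le n$ are nonzero.

\subsection{Exact formulas for the Stieltjes-Wigert kernel}

\begin{lemma}\label{L1}
(i) For $m,n\ge0$ and $u>0$,
\begin{equation}
p_{m+n}(q^{-2m}u)\sqrt{w(q^{-2m}u)}=c_{m,n}\,\Theta_{m,n}(-q^{1/2}u)\sqrt{w(u)},
\label{center}
\end{equation}
where $c_{m,n}=(-1)^nq^{m+n/2+1/4}\sqrt{(q;q)_{m+n}}\big/(q;q)_\infty^2$.

\noindent
(ii) For $m\ge0$ and $n\ge1$,
\begin{equation}
\Theta_{m,n-1}(z)=\Theta_{m,n}(z)-q^n\,\Theta_{m,n}(z/q).
\label{contig}
\end{equation}

\noindent
(iii) As $\min(m,n)\to\infty$, the function $\Theta_{m,n}$ and its derivative
converge to $\Theta(\cdot|q)$ and its derivative, uniformly on compact subsets of
$\mathbb{C}\setminus\{0\}$.
\end{lemma}

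From now on we write $N=m+n$ and
\begin{equation}
K_{m,n}(u,v)=q^{-2m}K_N(q^{-2m}u,q^{-2m}v).
\label{Kmn}
\end{equation}
By a change of variables in (\ref{Fred}), this is the kernel of the rescaled process
$\Xi_{m,n}=\sum_{j=1}^N\delta_{q^{2m}X_j}$.
Parts (i) and (ii) of Lemma \ref{L1} yield a finite version of (\ref{KT}).

\begin{lemma}\label{L2}
For $m\ge0$, $n\ge1$ and $(u,v)\in\R_+^2$,
\begin{align}
K_{m,n}(u,v)={}&
\frac{\Theta_{m,n}(-q^{1/2}u)\Theta_{m,n}(-q^{-1/2}v)
-\Theta_{m,n}(-q^{1/2}v)\Theta_{m,n}(-q^{-1/2}u)}{u-v}
\nonumber\\
&\times\frac{(q;q)_N}{(q;q)_\infty^4}\sqrt{w(u)w(v)} .
\label{exact}
\end{align}
\end{lemma}

Sections 5.1 and 5.2 contain the two proofs.

\section{Main theorems}

\subsection{Convergence to the Jacobi-theta point process}

Passing to the limit in (\ref{exact}) gives the following; see Section 5.3.

\begin{proposition}\label{P3}
Let $0<q<1$. As $\min(m,n)\to\infty$, $K_{m,n}\to K^\Theta$ uniformly on compact
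subsets of $\R_+^2$, the diagonal included.
In particular, (\ref{limit}) holds for every $0<\tau<2$ as $N\to\infty$
through all integers.
\end{proposition}

\begin{theorem}\label{T4}
Let $0<q<1$, and let $m=m(N)$ be integers such that $m\to\infty$ and $n=N-m\to\infty$,
for instance $m=\lceil\tau N/2\rceil$ with $0<\tau<2$.
Then $\Xi_{m,n}$ converges in law to a determinantal point process $\Xi^\Theta$
with kernel $K^\Theta$.
The moment generating functions converge for every $f\in\mathrm{C}_0(\R_+)$,
and for every $\ell\ge1$,
\begin{equation}
q^{-2m\ell}\rho_N^{(\ell)}(q^{-2m}u_1,\dots,q^{-2m}u_\ell)
\to\det_{1\le i,j\le\ell}\big[K^\Theta(u_i,u_j)\big]
\label{rho}
\end{equation}
uniformly on compact subsets of $\R_+^\ell$.
\end{theorem}

The factor $q^{-2m\ell}$ is the Jacobian of the rescaling.
It is not displayed in \cite[Theorem 4]{TK}, but (\ref{limit}) shows that it is understood there.

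\begin{proof}
The deduction from Proposition \ref{P3} is the standard one.
The left-hand side of (\ref{rho}) is $\det[K_{m,n}(u_i,u_j)]$, so (\ref{rho}) follows at once.
Given $f\in\mathrm{C}_0(\R_+)$, there is a $C$ with $|K_{m,n}|\le C$ on
$(\operatorname{supp}f)^2$ for all large $N$.
By Hadamard's inequality the $\ell$-th term of (\ref{Fred}) for $K_{m,n}$ is at most
$\ell^{\ell/2}(C\|g\|_{L^1})^\ell/\ell!$ in modulus.
This is summable in $\ell$, so the moment generating functions converge
to the Fredholm series of $K^\Theta$.

It remains to produce the limit process.
We use two general facts \cite[Chapters 12 and 16]{Kal}.
First, a sequence of point processes is relatively compact in law if the mean number of points
in each compact set is bounded.
Second, the moment generating function on $\mathrm{C}_0(\R_+)$ determines the law.
The first applies to $\Xi_{m,n}$, since the densities $K_{m,n}(u,u)$ are locally uniformly bounded.
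The variables $\exp\int f\,d\Xi_{m,n}$ are bounded in $L^2$, by the estimate above
applied to $2f$, and hence are uniformly integrable.
Thus every subsequential limit satisfies (\ref{Fred}) with $K=K^\Theta$.
By the second fact all these limits have the same law.
\end{proof}

\subsection{Return to the matrix model}

In the variables of (\ref{CS}) the kernel of the $N$-particle system is
\[
\mathcal{K}_N(\phi,\varphi)=e^{(\phi+\varphi)/2+Ng_s}K_N(e^{\phi+Ng_s},e^{\varphi+Ng_s}).
\]
Since $N+(m-n)=2m$, we have
\begin{equation}
\mathcal{K}_N\big(\phi+(m-n)g_s,\varphi+(m-n)g_s\big)
=e^{(\phi+\varphi)/2}K_{m,n}(e^\phi,e^\varphi).
\label{back}
\end{equation}
Put $\mathcal{K}_\infty(\phi,\varphi)=e^{(\phi+\varphi)/2}K^\Theta(e^\phi,e^\varphi)$.
The change of variable $\phi=\ln u$ in Proposition \ref{P3} and Theorem \ref{T4}
gives the next statement.

\begin{corollary}\label{C5}
As $\min(m,n)\to\infty$, the kernel (\ref{back}) converges to $\mathcal{K}_\infty$
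uniformly on compact subsets of $\R^2$.
The particle system (\ref{CS}), with the origin moved to $(m-n)g_s$,
converges in law to the determinantal point process on $\R$ with kernel $\mathcal{K}_\infty$.
\end{corollary}

For $m=\lceil N/2\rceil$ we have $m-n=\chi(N)$, and this is \cite[Corollary 5]{TK}.

\section{Oscillatory behavior of the limit system}

The oscillations observed by de Haro and Tierz \cite{dHT} are accounted for in \cite{TK}
by the periodicity of $\mathcal{K}_\infty$, which is derived there from the
functional equation of $\Theta$.
Here the periodicity comes from the freedom to choose $m$.

\begin{proposition}\label{P6}
We have $q^2K^\Theta(q^2u,q^2v)=K^\Theta(u,v)$, or equivalently
$\mathcal{K}_\infty(\phi+2g_s,\varphi+2g_s)=\mathcal{K}_\infty(\phi,\varphi)$.
The process $\Xi^\Theta$ has infinitely many particles almost surely.
\end{proposition}

\begin{proof}
By (\ref{Kmn}), $q^2K_{m,n}(q^2u,q^2v)=K_{m-1,n+1}(u,v)$, so the first claim
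follows from Proposition \ref{P3}.
The Laurent series $\Theta(-q^{\pm1/2}u|q)$ have the same constant term and different
coefficients of $u$, so their Wronskian is not identically zero on $\R_+$.
Hence neither is the continuous density $K^\Theta(u,u)\ge0$.
By periodicity, the number of particles in $[q^{2L},1]$, $L=1,2,\dots$,
has mean $cL$ with $c>0$.
Its variance is $cL-\iint_{[q^{2L},1]^2}K^\Theta(u,v)^2\,du\,dv\le cL$.
By Chebyshev's inequality it exceeds $cL/2$ with probability at least $1-4/(cL)$,
and we let $L\to\infty$.
\end{proof}

\section{Proofs of Lemmas \ref{L1} and \ref{L2} and Proposition \ref{P3}}

\subsection{Proof of Lemma \ref{L1}}

(i) Put $x=q^{-2m}u$, $N=m+n$ and $j=m+k$ in (\ref{pN}).
Since $j^2-2mj=k^2-m^2$, the sum over $j$ equals
\[
\frac{q^{-m^2}(-q^{1/2}u)^m}{(q;q)_\infty^2}\,\Theta_{m,n}(-q^{1/2}u).
\]
The factor $q^{-m^2}u^m$ cancels against (\ref{wshift}), and the remaining constant is $c_{m,n}$.

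(ii) By (\ref{b}), $b_{n-1-k}=b_{n-k}-q^nq^{-k}b_{n-k}$ for all $k\in\Z$.
Multiply by $b_{m+k}q^{k^2}z^k$ and sum over $k$.

(iii) On the annulus $1/R\le|z|\le R$, both $\Theta(z|q)-\Theta_{m,n}(z)$
and its derivative are bounded in modulus by
\begin{equation}
\sum_{k\in\Z}(1-b_{m+k}b_{n-k})\,(1+|k|)\,q^{k^2}R^{|k|+1}.
\label{dom}
\end{equation}
By (\ref{b}) the first factor lies in $[0,1]$ and tends to $0$ for each $k$.
So (\ref{dom}) tends to $0$ by dominated convergence. \qed

\subsection{Proof of Lemma \ref{L2}}

For $C^1$ functions $F,G$ on $\R_+$ write
\[
[F,G](u,v)=\frac{F(u)G(v)-F(v)G(u)}{u-v}.
\]
This expression is bilinear, and $[F,F]=0$. Take
\begin{equation}
F(u)=\Theta_{m,n}(-q^{1/2}u),\qquad G(u)=\Theta_{m,n}(-q^{-1/2}u).
\label{FG}
\end{equation}
By (\ref{contig}), $\Theta_{m,n-1}(-q^{1/2}u)=F(u)-q^nG(u)$.
Insert (\ref{center}) into (\ref{CD}), with $(m,n)$ for $p_N$ and $(m,n-1)$ for $p_{N-1}$.
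The factor $q^{-2m}$ in (\ref{Kmn}) cancels the one in $x-y=q^{-2m}(u-v)$, and we get
\[
K_{m,n}(u,v)=\frac{\sqrt{1-q^N}}{q^{2N}}\,c_{m,n}c_{m,n-1}\,
[F,F-q^nG](u,v)\,\sqrt{w(u)w(v)} .
\]
Now
\[
[F,F-q^nG]=-q^n[F,G],
\qquad
\frac{\sqrt{1-q^N}}{q^{2N}}\,c_{m,n}c_{m,n-1}=-q^{-n}\frac{(q;q)_N}{(q;q)_\infty^4},
\]
and the product of the two gives (\ref{exact}). \qed

\subsection{Proof of Proposition \ref{P3}}

On and off the diagonal we have
\begin{equation}
[F,G](u,v)=\int_0^1\Big\{F'\big(v+t(u-v)\big)G(v)-F(v)G'\big(v+t(u-v)\big)\Big\}\,dt .
\label{int}
\end{equation}
By Lemma \ref{L1}(iii), the functions (\ref{FG}) converge to $\Theta(-q^{1/2}u|q)$ and
$\Theta(-q^{-1/2}u|q)$, together with their derivatives, uniformly on each compact
interval $I\subset\R_+$.
By (\ref{int}) the quotient in (\ref{exact}) then converges to the quotient in (\ref{KT})
uniformly on $I^2$.
Also $(q;q)_N\to(q;q)_\infty$, and so $K_{m,n}\to K^\Theta$ uniformly on $I^2$.
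Finally, if $m=\lceil\tau N/2\rceil$ with $0<\tau<2$, then
$m\ge\tau N/2$ and $n>(1-\tau/2)N-1$ both tend to infinity. \qed

\medskip
The same argument has two by-products, which the theorem does not need.

\begin{remark}[Rate of convergence]
For every $j\in\Z$ we have $1-b_j\le\sum_{i>j}q^i=q^{j+1}/(1-q)$.
The first factor in (\ref{dom}) is therefore at most $(q^m+q^n)q^{-|k|}/(1-q)$,
and $(q;q)_N-(q;q)_\infty=\mathcal{O}(q^N)$.
By (\ref{exact}) and (\ref{int}),
$K_{m,n}=K^\Theta+\mathcal{O}(q^m+q^n)$ uniformly on compact subsets of $\R_+^2$.
\end{remark}

\begin{remark}[The edge]
Take $m=0$ and let $n\to\infty$.
Dominated convergence now gives $\Theta_{0,n}(-z)\to(q;q)_\infty A_q(z)$, where
$A_q(z)=\sum_{k\ge0}q^{k^2}(-z)^k/(q;q)_k$ is Ramanujan's function.
Thus (\ref{exact}) also contains the known edge limit \cite{For94,Tak,For22,Li},
\[
K_N(u,v)\to
\frac{A_q(q^{1/2}u)A_q(q^{-1/2}v)-A_q(q^{1/2}v)A_q(q^{-1/2}u)}{u-v}\,
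\frac{\sqrt{w(u)w(v)}}{(q;q)_\infty}.
\]
\end{remark}

\end{document}
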